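\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:rigidity}}
\newtheorem*{thmB}{Theorem \ref{thm:algebra}}
\newtheorem*{thmC}{Theorem \ref{thm:normal}}
\newtheorem*{thmD}{Theorem \ref{thm:koszul}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{im}}
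\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\T}{{\mathsf T}}

\begin{document}

\title[Higher order variational problems and their extremals]{Higher order variational problems\\ are determined by their extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a regular variational problem for curves which is defined in all directions, and whose Euler--Lagrange equations have order at least three, is determined by its unparametrized extremals up to a constant factor and a total derivative. This holds in every dimension and signature, in contrast with Hilbert's fourth problem. On smaller domains uniqueness can fail, and we describe how. In order at least four the Lagrangians of a system form a Jordan algebra. Its idempotents split the Lagrangian into conservation laws of first order PDEs, and the extremals are intersections of solutions of these PDEs. We obtain a normal form of Levi-Civita type and examples built from causal structures and from the sine-Gordon equation. Lastly, we give a sharp bound on the number of Lagrangians of order at most $k-2$ for an equation of order $k$.
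\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the uniqueness half of the inverse problem of the calculus of variations: how much of a Lagrangian can be recovered from its unparametrized extremals?

When the Euler--Lagrange equations have order two, the answer can be very little. For Riemannian metrics the question is Beltrami's problem, solved locally by Levi-Civita \cite{LC}. For Finsler metrics it contains Hilbert's fourth problem, whose solutions depend on arbitrary functions \cite{Pog}.

For higher order systems, Anderson and Thompson \cite{AT} showed that the Lagrangians depend on finitely many constants. For a single equation of even order at least four the Lagrangian is unique; see Fels \cite{Fels}, Jur\'a\v s \cite{Juras}, and Doubrov and Zelenko \cite{DZ}. Makhmali and Sagerschnig \cite{MS} identified variational fourth order equations and variational pairs of third order equations with $(2,3,5)$ and $(3,6)$ distributions carrying a suitable symmetry. Their construction, called quasi-contactification, starts from a closed 2-form. In these two cases, as for all scalar equations, the leading coefficient of the 2-form lies in a line bundle, and this makes the form unique up to a constant. For a system in $m$ unknowns it lies in a bundle of rank $m(m\pm1)/2$. We know of no earlier description of the systems with several Lagrangians that covers all orders and all $m$.

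We prove that uniqueness holds as soon as the problem is defined in all directions at one point. For example, consider the elastic energy $\int(\kappa^2+c)\,ds$ of a Riemannian manifold of any dimension. Every regular Lagrangian defined on all jets of curves and having the same extremals is a constant multiple of it, modulo total derivatives. The hypothesis cannot be dropped. On the spacelike curves of three-dimensional Minkowski space there are coupled fourth order systems with two independent Lagrangians.

\subsection{Main ingredients}

A Lagrangian of a system $y^{(k)}=f$ is encoded by its \emph{multiplier}, the matrix $h$ with $E(L)=h(y^{(k)}-f)$, or equivalently by a closed 2-form on the equation manifold. This description is due to Krupkov\'a \cite{Kru} and to Anderson and Thompson \cite{AT}. Two Lagrangians give an endomorphism $R=h^{-1}h'$, as in the work of Hojman and Harleston \cite{HH} on second order systems.

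The first step is to show that for $k\ge4$ only a small part of the closedness condition has to be checked. That part is preserved under products, so every polynomial in $R$ again gives a Lagrangian. The conclusion is familiar for the compatible pairs of Magri and Morosi \cite{MM}. Here no compatibility is assumed.

The second step concerns the degenerate multipliers produced in this way. We show that the kernel of such a multiplier depends only on the tangent direction of the curve, and is constant along itself. Hence it foliates the space of directions by pieces of great spheres.

The last step is topological. Large great spheres must intersect, which excludes real eigenvalues of a non-scalar $R$ when all directions are allowed. A Chern class excludes non-real ones. On smaller domains the planes spanned by these great spheres define a first order PDE, and this leads to the local structure theory.

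\subsection{Outline of the article and main results}

In \S\ref{sec:forms} we recall the relation between multipliers and closed 2-forms, and prove a short criterion for being a multiplier, Theorem \ref{thm:criterion}. In \S\ref{sec:algebra} we deduce the following, which is false for $k=3$.

\begin{thmB}
Let $h$ be a nondegenerate multiplier of a system of order $k\ge4$. The endomorphisms $h^{-1}h'$, where $h'$ runs over all multipliers, are exactly the self-adjoint elements of a finite-dimensional real associative algebra with involution.
\end{thmB}

Degenerate multipliers are studied in \S\ref{sec:degenerate}. The main result is proved in \S\ref{sec:rigidity}.

\begin{thmA}
If a variational system of order $k\ge3$ is defined in all directions at some point, then its Lagrangian is unique up to a constant factor and total derivatives.
\end{thmA}

In \S\ref{sec:local} we turn to the local problem. Theorem \ref{thm:splitting} shows that idempotents split the Lagrangian into a sum, and that the extremals are the intersections of independent families of submanifolds, one family for each summand. When the spectrum is real and simple we obtain an analogue of Levi-Civita's normal form.

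\begin{thmC}
Let $k\ge4$ and $m\ge2$. A system has two Lagrangians whose endomorphism $R$ has $m$ distinct real eigenvalues if and only if, locally, it is the Euler--Lagrange system of a sum of $m$ scalar Lagrangians, each transported to curves in $\RR^{m+1}$ by its own generating function $G_i(x,y,t)$.
\end{thmC}

In \S\ref{sec:koszul} we allow Lagrangians of non-minimal order. We extend the finiteness theorem of Anderson and Thompson from order $k/2$ to order $k-2$, which is optimal. The main tool is a theorem on Koszul modules due to Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}.

\begin{thmD}
For a system of order $k\ge3$ in $m$ unknowns, put $n=km$. Modulo total derivatives, the germs of Lagrangians of order at most $k-2$ having all solutions among their extremals form a space of dimension at most
\[
1+\frac{n-4}{2n}\binom{2n-2}{n-1}.
\]
Equality holds for the scalar equation $y^{(k)}=0$.
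\end{thmD}

Two limits of the local theory should be noted. We give no normal form when $R$ is not real diagonalizable. Also, one type of summand is characterized, as a conservation law of a hyperbolic system, but not listed. Example \ref{ex:sg} shows that a list would have to include soliton equations.

\subsection{Conventions}

All objects are smooth. Let $M$ have dimension $m+1$, and let $J^j$ be the space of $j$-jets of oriented unparametrized curves in $M$. A chart $(x,y)$, with $y\in\RR^m$ and $x$ increasing along the curve, induces coordinates $x,y_0=y,y_1,y_2,\dots$. We write $D$ for the total derivative, $\vartheta_j=dy_j-y_{j+1}dx$ for the contact forms, and $E(L)$ for the Euler--Lagrange expression of $L\,dx$. A dot denotes the standard pairing on $\RR^m$.

A \emph{system of order $k$} on a connected open set $\cC\subset J^{k-1}$ is given in each chart by $y_k=f(x,y_0,\dots,y_{k-1})$. Throughout, $k\ge3$. A \emph{multiplier} is an $m\times m$ matrix function $h$ on $\cC$ such that, locally,
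\[
E(L)=h\,(y_k-f)
\]
for some Lagrangian $L$. It determines $L$ locally up to a total derivative. Invariantly, $h$ is a bilinear form on the normal space of the curve, with values in a power of its oriented tangent line. Multipliers form a real vector space $\cM$, and they may be degenerate. The system is \emph{variational}, and $L$ is \emph{regular}, if $h$ is nondegenerate.

For an $\RR^m$-valued function $a$ put $\p_{j,a}=\sum_ia^i\,\p/\p y^i_j$. On $\cC$ we use
\[
X=\p_x+\p_{0,y_1}+\dots+\p_{k-2,y_{k-1}}+\p_{k-1,f},\qquad f_j=\p f/\p y_j ,
\]
and the forms $\theta_j$ obtained from $\vartheta_j$ by setting $y_k=f$. Let $F^j\subset T\cC$ be the span of the $\p_{i,a}$ with $i\ge j$. The local leaf space $S$ of $X$ is the space of solutions. For $1\le j\le k-1$ and constant $a$ one has
\begin{equation}\label{eq:bracket}
[\p_{j,a},X]=\p_{j-1,a}+\p_{k-1,f_ja}.
\end{equation}

\section{Multipliers and closed two-forms}\label{sec:forms}

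The first two subsections contain known material in the form we need; compare \cite{AT,Kru}. We include the proofs so as to cover odd orders and degenerate multipliers.

\subsection{The Green form}

The linearization of the system is $\ell=X^k-\sum_jf_jX^j$, acting on $\RR^m$-valued functions on $\cC$. For such a function $u$ put $\p_u=\sum_{j<k}\p_{j,X^ju}$. Every vector in $F^0$ is a value of some $\p_u$, and $[X,\p_u]=\p_{k-1,\ell u}$.

Given a matrix function $h$, write $H=h\ell=\sum_jH_jX^j$, and let $H^*=\sum_j(-X)^jH_j^\T$ be its formal adjoint. The \emph{Green form}
\[
B_h(u,v)=\sum_{0\le i<j\le k}(-X)^i(H_j^\T u)\cdot X^{j-1-i}v=\sum_{i+j<k}X^iu\cdot B_{ij}X^jv
\]
satisfies
\begin{equation}\label{eq:green}
XB_h(u,v)=u\cdot Hv-H^*u\cdot v,\qquad B_{i,k-1-i}=(-1)^ih .
\end{equation}
If $B$ is a nonzero bidifferential expression, then $XB$ involves a derivative of $v$. Hence the first identity determines $B_h$.

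If $H=H^*$, it follows that $B_h$ is skew. We then define a 2-form $\rho_h$ on $\cC$ by $X\hook\rho_h=0$ and $\rho_h(\p_u,\p_v)=B_h(u,v)$. By \eqref{eq:green} it satisfies
\[
\cL_X\rho_h=0,\qquad \rho_h(F^i,F^j)=0\quad\text{for } i+j\ge k .
\]

Recall that a Lagrangian $L$ has a unique Poincar\'e--Cartan form $\Theta_L$, congruent to $L\,dx$ modulo contact forms, such that
\begin{equation}\label{eq:PC}
d\Theta_L=E(L)\cdot\vartheta_0\wedge dx+\Phi
\end{equation}
with $\Phi$ quadratic in the contact forms.

\begin{proposition}\label{prop:forms}
\hfill
\begin{enumerate}
\item Let $\rho=d\lambda$ be a 2-form on $\cC$ with $X\hook\rho=0$ and $\rho(F^1,F^{k-1})=0$. Then $L=\lambda(D)$ is a Lagrangian with multiplier $h$ given by $a\cdot hb=\rho(\p_{0,a},\p_{k-1,b})$.
\item A matrix function $h$ is a multiplier if and only if $h\ell$ is self-adjoint and $\rho_h$ is closed. In that case $\rho_h$ is the restriction of $d\Theta_L$ to the equation.
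\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pull $\rho$ back to the infinite jet space. There $\theta_{k-1}=\vartheta_{k-1}+(y_k-f)dx$, and $\theta_j=\vartheta_j$ for $j<k-1$. Since $\theta_{k-1}$ is paired only with $\theta_0$, the part of $\rho$ containing $dx$ is $h(y_k-f)\cdot\vartheta_0\wedge dx$. The form $\eta=\lambda-\Theta_L$ is a contact form, and \eqref{eq:PC} gives
\[
dx\wedge\cL_D\eta=\big(h(y_k-f)-E(L)\big)\cdot\vartheta_0\wedge dx .
\]
If $\eta\ne0$, the left side involves some $\vartheta_j$ with $j\ge1$. So both sides vanish.

(2) Sufficiency follows from (1). Conversely, let $E(L)=h(y_k-f)$, and let $\ell_E$ be the linearization of $E(L)$. Regard $\Phi$ as a bidifferential expression. Differentiating \eqref{eq:PC} gives $D\Phi(u,v)=u\cdot\ell_Ev-\ell_Eu\cdot v$. On the equation $\ell_E=H$, so $X(\Phi-B_h)(u,v)=(H^*u-Hu)\cdot v$. This involves no derivative of $v$. Hence $\Phi=B_h$ and $H=H^*$.
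\end{proof}

\subsection{A connection preserving all multipliers}

\begin{lemma}\label{lem:parallel}
Every multiplier satisfies $h^\T=(-1)^kh$. In each chart there is a matrix of 1-forms $\Gamma$, constructed from $f$ alone, such that $dh=\Gamma^\T h+h\Gamma$ for every locally defined multiplier.
\end{lemma}

\begin{proof}
The coefficients of $X^k$ and $X^{k-1}$ in $H=H^*$ give
\[
h^\T=(-1)^kh,\qquad k\,Xh=-f_{k-1}^\T h-hf_{k-1}.
\]
Evaluating $d\rho_h=0$ on $(\p_{k-1},\p_1,\p_{k-2})$ shows that $h$ does not depend on $y_{k-1}$; here $k\ge3$ is used. Consider the vector fields $Z$ for which there is a matrix $\Gamma_Z$, independent of $h$, with $Zh=\Gamma_Z^\T h+h\Gamma_Z$. They form a module closed under brackets, which contains $X$ and the sections of $F^{k-1}$. By \eqref{eq:bracket} it contains all vector fields.
\end{proof}

In particular a multiplier has constant rank and is determined by its value at one point.

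\subsection{A criterion in order at least four}

\begin{lemma}\label{lem:three}
Let $k\ge4$, and let $\Omega$ be a 3-form on $\cC$ with $X\hook\Omega=0$, $\cL_X\Omega=0$ and $\Omega(F^1,F^1,F^{k-1})=0$. Then $\Omega=0$.
\end{lemma}

\begin{proof}
Suppose not. Let $d$ be the largest value of $i+j+l$ for which $\Omega_{ijl}=\Omega(\p_{i,a},\p_{j,b},\p_{l,c})$ is not identically zero for some constant $a,b,c$. Fix such $a,b,c$ and a point at which
\[
P=\sum_{i+j+l=d}\Omega_{ijl}\,s^it^jr^l\in\RR[s,t,r]/(s^k,t^k,r^k)
\]
is nonzero. Evaluate $\cL_X\Omega=0$ on triples of total index $d+1$, using \eqref{eq:bracket}. The terms containing some $f_j$ have total index greater than $d$, so they vanish. What remains is $(s+t+r)P=0$. Comparing powers of $r$ gives
\begin{equation}\label{eq:P}
P=P_0(s,t)\sum_{i=0}^{k-1}(-s-t)^ir^{k-1-i},\qquad (s+t)^kP_0=0,
\end{equation}
where $P_0\ne0$ is homogeneous of some degree $e$.

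Since $\Omega$ is skew, the hypothesis says that $P$ has no monomial in which one exponent is $k-1$ and the other two are positive. So $P_0=\alpha s^e+\beta t^e$ with $e\le k-1$. If $e\ge2$, the coefficient of $s^{k-1}t\,r^{e-1}$ in $P$ is $\pm(k-e)\alpha$. Thus $\alpha=0$, and likewise $\beta=0$. The case $e=0$ is impossible because $(s+t)^k\ne0$.

If $e=1$, consider the coefficients of $s^2t^{k-1}$ and $s^3t^{k-2}$ in $(s+t)^kP_0$. Both monomials are nonzero in the quotient because $k\ge4$. We get
\[
k\alpha+\tbinom k2\beta=0,\qquad \tbinom k2\alpha+\tbinom k3\beta=0 .
\]
The determinant is $-k^2(k^2-1)/12\ne0$. So $P_0=0$ in every case, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $k\ge4$. A matrix function $h$ is a multiplier if and only if $h\ell$ is self-adjoint and the coefficients $B_{ij}$ with $i,j\ge1$ do not depend on $y_{k-1}$.
\end{theorem}

\begin{proof}
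Suppose $h\ell$ is self-adjoint. For $i,j\ge1$ and constant $a,b,c$,
\[
d\rho_h(\p_{k-1,c},\p_{i,a},\p_{j,b})=\p_{k-1,c}(a\cdot B_{ij}b).
\]
Now apply Lemma \ref{lem:three} to $d\rho_h$ and use Proposition \ref{prop:forms}.
\end{proof}

\section{The algebra of multipliers}\label{sec:algebra}

In this section $h$ is a nondegenerate multiplier. Let $\fA$ be the real algebra of endomorphism fields generated by all $R=h^{-1}h'$ with $h'\in\cM$. By Lemma \ref{lem:parallel}, every $A\in\fA$ satisfies $dA=A\Gamma-\Gamma A$. So $\fA$ is finite-dimensional, and its elements have constant rank and constant eigenvalues. The adjoint $A^\dagger=h^{-1}A^\T h$ fixes the generators and is therefore an involution of $\fA$.

\begin{theorem}\label{thm:algebra}
If $k\ge4$, then $\cM=\{hA: A\in\fA,\ A^\dagger=A\}$. In particular $h^{-1}\cM$ is a Jordan algebra, and $hQ(R)\in\cM$ for every $R\in h^{-1}\cM$ and every real polynomial $Q$.
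\end{theorem}

\begin{proof}
Let $H=h\ell$. For a generator $R$ the operator $hR\ell=R^\T H$ is self-adjoint, so $R^\T H=HR$. Taking products gives $hA\ell=(A^\dagger)^\T H=HA$ for every $A\in\fA$. Hence $hA\ell$ is self-adjoint if $A^\dagger=A$, and \eqref{eq:green} shows that $B_{hA}(u,v)=B_h(u,Av)$.

Define an endomorphism $\hat A$ of $F^0$ by $\hat A\p_u=\p_{Au}$. The map $A\mapsto\hat A$ is multiplicative, and $\hat A$ preserves $F^1$ by the Leibniz rule. Write $\rho=\rho_h$ and $\hat A$ as matrices in the coordinate frame of $F^0$, and let $\delta$ be a partial derivative with respect to a component of $y_{k-1}$. By Theorem \ref{thm:criterion} it suffices to prove, for all $A\in\fA$, that
\begin{equation}\label{eq:claim}
\delta(\rho\hat A)\ \text{ vanishes on }\ F^1\times F^1 .
\end{equation}
By the same theorem this holds for the identity and for the generators. For a generator $R$ we have $\rho\hat R=\hat R^\T\rho$, because $\rho_{hR}$ is skew. Therefore
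\[
\delta(\rho\hat R\hat A)=\delta(\rho\hat R)\,\hat A+\hat R^\T\,\delta(\rho\hat A)-\hat R^\T\,(\delta\rho)\,\hat A .
\]
Since $\hat R$ and $\hat A$ preserve $F^1$, \eqref{eq:claim} for $A$ implies \eqref{eq:claim} for $RA$. Induction on the length of a word finishes the proof.
\end{proof}

\begin{example}\label{ex:third}
The theorem fails for $k=3$. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$, and consider
\[
u_i'''=0,\qquad w_i'''=u_j''u_l'' .
\]
If $\lambda_1+\lambda_2+\lambda_3=0$, then $\sum\lambda_i\big(w_i'-\tfrac13u_j'u_l'\big)u_i''$ is a Lagrangian of this system. Its multiplier $h_\lambda$ has zero $(w,w)$-block, and its $(u,w)$-block is $\operatorname{diag}(\lambda_i)$.

For any multiplier of a third order system, $d\rho_h(\p_{0,a},\p_{1,a},\p_{2,a})=0$ gives $a\cdot h\,\p_{2,a}^2f=0$. Taking $a=(1,1,1,0,0,0)$, we see that the entries of the $(u,w)$-block must sum to zero. Let $\lambda=(1,1,-2)$ and $\mu=(1,-1,0)$. Then $h_\mu h_\lambda^{-1}h_\mu$ has $(u,w)$-block $\operatorname{diag}(1,1,0)$, so it is not a multiplier.
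\end{example}

\section{Degenerate multipliers and cone structures}\label{sec:degenerate}

In this section $h$ is a multiplier of rank $r$ with $0<r<m$, and $N=\ker h$. We show that $h$ defines a field of cones in a Grassmann bundle of $M$, and we identify the two simplest cases.

All statements are local. We may write $N$ as the graph of a matrix function over a fixed coordinate subspace of $\RR^m$. Call a section of $N$ \emph{normalized} if its projection to that subspace is constant. A derivative of a normalized section which lies in $N$ is zero.

\subsection{The kernel}

\begin{proposition}\label{prop:kernel}
\hfill
\begin{enumerate}
\item The kernel of $\rho_h$ is spanned by $X$ and the fields $\p_v$, where $v$ is a section of $N$. It has corank $kr$.
\item The space $N$ depends only on $(x,y_0,y_1)$. For a normalized section $b$ and all $a,c\in\RR^m$,
\begin{equation}\label{eq:symmetric}
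(\p_{1,a}b)\cdot hc=a\cdot h\,\p_{1,c}b .
\end{equation}
\item As a function of $y_1$, the space $N$ is constant along the affine subspaces $y_1+N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $v$ is a section of $N$, then $Hv=\ell^*h^\T v=0$ and $v\cdot Hu=0$ for every $u$. So $XB_h(u,v)=0$ for every $u$, and hence $B_h(u,v)=0$. The resulting vectors, together with $X$, span a subbundle of corank $kr$. On the other hand, $(B_{ij})$ is block antitriangular with $k$ blocks $\pm h$ on the antidiagonal. So its rank is at least $kr$.

(2) Let $V$ be a section of $\ker\rho_h$ with $dx(V)=0$, so that $\cL_V\rho_h=0$. Take $U=\p_{k-1,a}$ and $W=\p_{j,c}$, with $j\ge1$ and $a,c$ constant. Since $\rho_h(U,W)=0$, we obtain
\begin{equation}\label{eq:UVW}
\rho_h([U,V],W)+(-1)^{k-1}a\cdot h\,\theta_0([W,V])=0 .
\end{equation}
Let $b$ be normalized, and let $y_l$ be the highest variable on which it depends. Suppose $l\ge2$, and take
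\[
V=\p_{xb}-x\,\p_b=\sum_{i\ge1}i\,\p_{i,X^{i-1}b},\qquad j=l-1 .
\]
Then $\theta_0([W,V])=0$. The first coefficient of $V$ that can depend on $y_{k-1}$ is the one with $i=k-l$, and
\[
[U,V]\equiv(k-l)\,\p_{k-l,\,\p_{l,a}b}\mod F^{k-l+1}.
\]
So \eqref{eq:UVW} gives $(\p_{l,a}b)\cdot hc=0$ for all $a$ and $c$. Hence $\p_{l,a}b=0$, a contradiction.

Now take $V=\p_b$ and $j=1$. Then $[U,V]\equiv\p_{k-2,\,\p_{1,a}b}$ modulo $F^{k-1}$, and $\theta_0([W,V])=\p_{1,c}b$. Thus \eqref{eq:UVW} becomes \eqref{eq:symmetric}.

(3) If $a\in N$, then \eqref{eq:symmetric} gives $\p_{1,a}b\in N$, so $\p_{1,a}b=0$.
\end{proof}

\subsection{The associated first order PDE}\label{sec:pde}

To each tangent direction attach the space
\[
\Pi=\langle\p_x+y_1\cdot\p_y\rangle\oplus N\subset TM ,
\]
of dimension $m+1-r$. It is the preimage of $N$ under the projection onto the normal space, so it does not depend on the chart. By Proposition \ref{prop:kernel}, nearby directions inside $\Pi$ determine the same $\Pi$. Hence these spaces form a submanifold $\cP$ of the Grassmann bundle, with fibres of dimension $r$. We regard $\cP$ as a first order PDE for submanifolds of $M$.

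The distribution $\ker\rho_h$ is integrable and projects onto $\Pi$. So its leaves project to solutions $\Sigma$ of $\cP$. The leaf space $S_h$ is symplectic of dimension $kr$. Each solution of the ODE system determines a point of $S_h$ and lies in the corresponding $\Sigma$.

A Lagrangian $L$ with multiplier $h$ is a \emph{conservation law} of $\cP$. Indeed, $E(L)$ annihilates $N$. So inside any solution of $\cP$, the integral of $L\,dx$ along a curve is unchanged by compactly supported deformations of the curve.

Let $w=s(\p_x+y_1\cdot\p_y)+b\in\Pi$, and extend $b$ to a normalized section. The \emph{symbol} of $\cP$ is the family of endomorphisms of $\RR^m/N$ given by
\[
\gamma(w)a=sa+\p_{1,a}b\mod N .
\]
Let $\beta$ be an $r\times m$ matrix function on $J^1$ with kernel $N$, and put $\alpha=\beta\theta_0$. If $Z\in\ker\alpha\subset TJ^1$ projects to $w$, then
\begin{equation}\label{eq:dalpha}
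d\alpha(\p_{1,a},Z)=-\beta\gamma(w)a .
\end{equation}
At a point of $\cC$, let $\cZ\subset TJ^1$ be the image of $\ker\rho_h$. It is spanned by the vectors
\[
\p_x+\p_{0,y_1}+\p_{1,y_2},\qquad \p_{0,b}+\p_{1,Xb},\qquad \p_{1,b},
\]
with $b$ normalized. Thus $\cZ$ has codimension $r$ in $\ker\alpha$, and together with the fibre of $J^1\to M$ it spans $\ker\alpha$. Moreover $d\alpha$ vanishes on $\cZ$, because $\alpha$ vanishes on the integrable distribution $\ker\rho_h$.

\begin{proposition}\label{prop:symbol}
The endomorphisms $\gamma(w)$ are self-adjoint for $h$ and commute. Suppose $r\ge2$ and all $\gamma(w)$ are scalar on an open set. Then there, up to a total derivative, $L$ is the pull-back of a regular Lagrangian under a local submersion $M\to M'$ with $\dim M'=r+1$.
\end{proposition}

\begin{proof}
Self-adjointness is \eqref{eq:symmetric}. Replacing $y_2$ by $y_2+c$ changes a lift of $w$ to $\cZ$ by $\p_{1,\gamma(w)c}$. Both the old and the new $\cZ$ are isotropic, so \eqref{eq:dalpha} gives $[\gamma(w),\gamma(w')]c=0$.

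Suppose $\gamma(w)=\tau(w)\,\mathrm{Id}$. On $\ker\alpha$ we then have $d\alpha=-\pi\wedge\tau$, where $\pi$ vanishes on $\cZ$ and $\pi(\p_{1,a})=\beta a$. The $r$ components of $\pi$ and the form $\tau$ are independent. Since $r\ge2$, the only isotropic hyperplane in $\ker\alpha$ is $\ker\tau$. It is therefore preserved by the flows of the Cauchy characteristic fields, which are the sections of $\{\pi=\tau=0\}$.

These fields and the fibres of $J^1\to M$ span $\ker\tau$. So $\ker\tau$ is integrable, and it is the preimage of an integrable distribution of rank $m-r$ on $M$. Let $M'$ be the leaf space. In coordinates adapted to $M\to M'$ the space $N$ is constant and tangent to the fibres. By Proposition \ref{prop:kernel}(1), $\rho_h$ descends to the $(k-1)$-jets of curves in $M'$, and its kernel there defines a system of order $k$. Now apply Proposition \ref{prop:forms}(1).
\end{proof}

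\subsection{Multipliers of rank one}\label{sec:rankone}

Let $G(x,y,t)$ be a function of $m+2$ variables with $G_y\ne0$. Define functions $t$ and $z$ on $J^1$ by
\begin{equation}\label{eq:generating}
G_x+y_1\cdot G_y=0,\qquad z=G(x,y,t),
\end{equation}
assuming $G_{xt}+y_1\cdot G_{yt}\ne0$. Then $dz-G_t\,dt=G_y\cdot\vartheta_0$. Where $Dt\ne0$, put $z_j=(D/Dt)^jz$; in particular $z_1=G_t$. Thus a curve in $M$ determines a plane curve $z(t)$. Given a regular scalar Lagrangian $\Lambda(t,z,z_1,\dots)$ with Euler--Lagrange equation of order $k$, set
\begin{equation}\label{eq:transport}
L_{G,\Lambda}=\Lambda(t,z,z_1,\dots)\,Dt .
\end{equation}
Lie differentiation of $dz-z_1dt$ along $D/Dt$ gives
\begin{equation}\label{eq:zeta}
\zeta_j:=dz_j-z_{j+1}dt\equiv(Dt)^{-j}\,G_y\cdot\vartheta_j\mod\vartheta_0,\dots,\vartheta_{j-1}.
\end{equation}
Hence $z_k$ is affine in $y_k$, with coefficient $(Dt)^{-k}G_y$. Pulling back \eqref{eq:PC} for $\Lambda$ gives
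\begin{equation}\label{eq:rankone}
E(L_{G,\Lambda})=E(\Lambda)\,Dt\;G_y .
\end{equation}

\begin{proposition}\label{prop:rankone}
A Lagrangian whose multiplier has rank one is locally of the form \eqref{eq:transport}, up to a total derivative. Its form $\alpha$ satisfies $\alpha\wedge(d\alpha)^2=0$.
\end{proposition}

\begin{proof}
Here $\cZ$ is an isotropic hyperplane in $\ker\alpha$, and $d\alpha(\p_{1,a},X)=-\beta a$. So $d\alpha$ has rank two on $\ker\alpha$. By Darboux's theorem, $\alpha$ is a multiple of $dz-p\,dt$ for independent functions $t,z,p$ on $J^1$. If $a\notin N$, the vectors $X$ and $\p_{1,a}$ map to a basis of the contact plane in $(t,z,p)$-space. After a contact transformation we may therefore assume $Xt\ne0$ and $\p_{1,a}t\ne0$.

By \eqref{eq:dalpha}, the vectors $\p_{1,a}$ with $a\in N$ are Cauchy characteristics, so they annihilate $t$, $z$ and $p$. Hence $z=G(x,y,t)$ for some function $G$. The form $\alpha$ vanishes on the fibres of $J^1\to M$, which gives $p=G_t$ and $G_y\ne0$. It vanishes on $X$, which gives \eqref{eq:generating}. Differentiating \eqref{eq:generating} in $y_1$ gives $G_{xt}+y_1\cdot G_{yt}\ne0$.

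On $\cC$, the forms $\zeta_0,\dots,\zeta_{k-1}$ are iterated Lie derivatives of $\zeta_0$ along $X/Xt$. So they annihilate $\ker\rho_h$. By \eqref{eq:zeta} they are independent, and hence they span its annihilator. Therefore $\varphi=(t,z_0,\dots,z_{k-1})$ is a submersion to the scalar jet space, and $\rho_h=\varphi^*\bar\rho$ for a closed form $\bar\rho$ of rank $k$. The kernel of $\bar\rho$ is spanned by $\varphi_*X$ and defines a scalar equation of order $k$.

By \eqref{eq:zeta}, $\varphi$ maps each $F^j$ onto its scalar counterpart, modulo this kernel. So Proposition \ref{prop:forms}(1) applies to $\bar\rho$. A primitive $\bar\lambda$ of $\bar\rho$ yields a regular scalar Lagrangian $\Lambda$, and the primitive $\varphi^*\bar\lambda$ of $\rho_h$ yields $L_{G,\Lambda}$.
\end{proof}

\section{Rigidity of problems defined in all directions}\label{sec:rigidity}

Let $\mathbb S^m$ be the sphere of rays in $T_oM$, for some $o\in M$. We say that the system is \emph{defined in all directions at $o$} if there is a smooth map $\sigma\colon\mathbb S^m\to\cC$ such that $\sigma(w)$ is a jet at $o$ with direction $w$. This is automatic if $\cC$ contains all jets at $o$. Along $\sigma$, the normal spaces form the tangent bundle of $\mathbb S^m$.

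\begin{theorem}\label{thm:rigidity}
If a variational system of order $k\ge3$ is defined in all directions at some point, then $\dim\cM=1$. Thus any two of its Lagrangians are proportional modulo total derivatives.
\end{theorem}

\begin{proof}
Let $h\in\cM$ be nondegenerate. Suppose first that $k=3$. Vectors tangent to the image of $\sigma$ lie in $F^1$, and on them $\rho_h(U,V)=-\theta_1(U)\cdot h\,\theta_1(V)$. So $\sigma^*\rho_h$ is a symplectic form on $\mathbb S^m$, which forces $m=2$. The skew forms on $\RR^2$ form a line, so $\dim\cM=1$ by Lemma \ref{lem:parallel}.

Now let $k\ge4$, and let $R\in h^{-1}\cM$. By Theorem \ref{thm:algebra}, every element of the commutative algebra $\RR[R]$ gives a multiplier. We must show that $\RR[R]=\RR$.

Suppose $\RR[R]$ is not a field. Then it has two nonzero elements with product zero. One of them has rank $r$ with $0<r\le m/2$. The corresponding multiplier attaches to each $w\in\mathbb S^m$ a proper subspace $\Pi(w)\subset T_oM$, of dimension $m+1-r\ge2$, which contains $w$.

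Fix $w_0$. The set of rays $w\subset\Pi(w_0)$ with $\Pi(w)=\Pi(w_0)$ is closed in the sphere of $\Pi(w_0)$. By Proposition \ref{prop:kernel} it is also open, so it is the whole of that sphere. Consequently two of the spaces $\Pi(w)$ either coincide or meet only in zero. They cannot meet only in zero, because $2(m+1-r)>m+1$. They cannot all coincide, because they are proper subspaces covering $T_oM$. This is a contradiction.

Suppose $\RR[R]\cong\CC$, and let $I\in\RR[R]$ satisfy $I^2=-1$. Then $m$ is even, and $I$ makes $T\mathbb S^m$ a complex vector bundle $T$. Since $I$ is self-adjoint, $h(u,v)-ih(u,Iv)$ is a nondegenerate complex bilinear form on $T$. Hence $T\cong T^*\cong\bar T$. The bundle $T\oplus\bar T=T\mathbb S^m\otimes\CC$ is stably trivial, so
\[
0=c_{m/2}(T\oplus T)=2c_{m/2}(T).
\]
But $c_{m/2}(T)$ is the Euler class of an even-dimensional sphere, which has infinite order. This contradiction completes the proof.
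\end{proof}

The theorem is false for $k=2$, by the solutions of Hilbert's fourth problem. Its third order case applies, for instance, to the conformal geodesics of a three-dimensional Riemannian conformal manifold, which are variational \cite{KMS}.

\begin{corollary}\label{cor:rigidity}
Assume the hypotheses of Theorem \ref{thm:rigidity}.
\begin{enumerate}
\item Every diffeomorphism of $M$ preserving $\cC$ and the extremals multiplies the Lagrangian by a constant, modulo total derivatives.
\item If the system is real analytic and $\cC$ is simply connected, then the Lagrangian is also unique on every connected open subset of $\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. In (2), the connection of Lemma \ref{lem:parallel} is analytic, so a local multiplier can be continued along every path as a parallel section. The conditions of Proposition \ref{prop:forms}(2) are analytic and persist under continuation. So every local multiplier extends to $\cC$.
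\end{proof}

\begin{remark}
Quasi-contactification, as in \cite{MS}, makes sense for all $k$ and $m$. Choose a local primitive $\lambda$ of $\rho_h$, and lift $\langle X\rangle\oplus F^{k-1}$ to the kernel of $dz-\lambda$ on $\cC\times\RR$. This gives a distribution of rank $m+1$ with the transverse symmetry $\p_z$. Under the hypotheses of Theorem \ref{thm:rigidity}, the distribution and the line $\RR\p_z$ of symmetries are locally determined, up to isomorphism, by the ODE system alone.
\end{remark}

\section{Systems with several Lagrangians}\label{sec:local}

We now drop the assumption on directions, and take $k\ge4$.

\subsection{Splitting}

\begin{theorem}\label{thm:splitting}
Let $L$ be a regular Lagrangian with multiplier $h$. Let $P_1,\dots,P_q\in\fA$, $q\ge2$, be nonzero self-adjoint idempotents with $P_iP_j=0$ for $i\ne j$ and $\sum P_i=1$. Put $h_i=hP_i$, and let $r_i$ be its rank. Then, locally:
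\begin{enumerate}
\item $L=\sum L_i$, where $L_i$ has multiplier $h_i$ and is a conservation law of a first order PDE $\cP_i$ for submanifolds of codimension $r_i$;
\item the solution space $S$ is the symplectic product of the spaces $S_{h_i}$;
\item the solution corresponding to $(\Sigma_1,\dots,\Sigma_q)$ is the transverse intersection $\bigcap\Sigma_i$.
\end{enumerate}
If $h$ is symmetric and definite, then $\dim\cM>1$ if and only if such a splitting exists.

Conversely, let $L_1,\dots,L_q$ be Lagrangians with $E(L_i)=h_iy_k+e_i$, where $h_i$ and $e_i$ are functions on $\cC$. Suppose that $e_i\in\im h_i$ and $\RR^m=\bigoplus\im h_i$. Then all $\sum c_iL_i$, with nonzero constants $c_i$, are regular and have the same extremals.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:algebra} each $h_i$ is a multiplier, and (1) follows from \S\ref{sec:pde}. On $S$ the symplectic form $\rho_h$ is the sum of the $\rho_{h_i}$, so their kernels have zero intersection. Since $\sum kr_i=\dim S$, the map $S\to\prod S_{h_i}$ is a local symplectomorphism. The conormal space of $\Sigma_i$ along a solution is $\im h_i$. These spaces are independent and their dimensions add up to $m$, which gives (3).

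If $h$ is definite, every self-adjoint element of $\fA$ is diagonalizable over $\RR$. Its eigenvalues are constant, so its spectral projections are polynomials in it.

For the converse, self-adjointness of the linearization of $E(L_i)$ gives $h_i^\T=(-1)^kh_i$. As the images are complementary, $\sum c_ih_i$ is invertible. For the same reason, $\sum c_iE(L_i)=0$ if and only if every $E(L_i)$ vanishes.
\end{proof}

Suppose $h$ is definite. By \S\ref{sec:degenerate}, near a generic point each summand $L_i$ is of one of three types.
\begin{enumerate}
\item[(a)] It has rank one, and comes from a scalar Lagrangian through a generating function.
\item[(b)] It is pulled back from a quotient of $M$, and the submanifolds $\Sigma_i$ are cylinders.
\item[(c)] The endomorphisms $\gamma(w)$ are simultaneously diagonalizable over $\RR$, and not all scalar. Then $\cP_i$ is a hyperbolic system with at least two characteristic speeds.
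\end{enumerate}
The converse shows that the summands can be chosen independently of one another, subject only to transversality.

\subsection{The normal form}

\begin{theorem}\label{thm:normal}
Let $k\ge4$ and $m\ge2$. Let $L$ and $L'$ be Lagrangians of the same system, with $L$ regular, and suppose that $h^{-1}h'$ has $m$ distinct real eigenvalues $c_1,\dots,c_m$. Then $k$ is even and, near every point of $\cC$, modulo total derivatives,
\begin{equation}\label{eq:normal}
L=\sum_{i=1}^mL_{G_i,\Lambda_i},\qquad L'=\sum_{i=1}^mc_i\,L_{G_i,\Lambda_i},
\end{equation}
where the vectors $\p_yG_i$ are linearly independent. Conversely, any data $G_i,\Lambda_i$ as in \S\ref{sec:rankone} with independent $\p_yG_i$, and any distinct real constants $c_i$, define such a pair.
\end{theorem}

\begin{proof}
The spectral projections of $h^{-1}h'$ give multipliers of rank one. These cannot be skew, so $k$ is even. Now apply Theorem \ref{thm:splitting} and Proposition \ref{prop:rankone}. The converse follows from \eqref{eq:rankone} and the converse part of Theorem \ref{thm:splitting}.
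\end{proof}

Thus the extremals are intersections of $m$ hypersurfaces. The $i$th one is the envelope of the family $G_i(x,y,t)=z(t)$, where $z(t)$ is an extremal of $\Lambda_i$.

\subsection{Examples}

\begin{example}
Let $m=2$. A generic function $G$ defines a nondegenerate curve $t\mapsto[G_x\,dx+G_y\cdot dy]$ in each projectivized cotangent space, that is, a three-dimensional causal structure. The envelopes above are its null surfaces. Generating functions are used in this way in the null surface formulation of conformal geometry \cite{FKN}.

For Minkowski space, with $y=(y^1,y^2)$, take $G=y^2-x\cos t-y^1\sin t$. For a spacelike direction, \eqref{eq:generating} has two roots $t_\pm$, corresponding to the two null planes that contain it. On the open set where $Dt_\pm\ne0$, the Lagrangians
\[
c_+\Big(\frac{d^2z_+}{dt_+^2}\Big)^2dt_++c_-\Big(\frac{d^2z_-}{dt_-^2}\Big)^2dt_-,\qquad c_\pm\ne0,
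\]
all have the same extremals. The null planes at a point have no common line. So the surfaces $\Sigma_\pm$ are not cylinders along any foliation, and no point transformation separates the two summands.
\end{example}

\begin{example}\label{ex:sg}
Let $M=\RR^4$, with coordinates $(\xi,\eta,a,b)$, and let $\cP$ be the system
\[
a_\xi=\sin b,\qquad b_\eta=\sin a .
\]
On its solutions, $u=a+b$ satisfies the sine-Gordon equation $u_{\xi\eta}=\sin u$. Consequently the form
\[
\varpi=\big(u_{\xi\xi}^2-\tfrac14u_\xi^4+u_\eta^2\cos u\big)d\xi+\big(u_{\eta\eta}^2-\tfrac14u_\eta^4+u_\xi^2\cos u\big)d\eta
\]
is closed. Along a curve parametrized by $\xi$, with $\eta'>0$, the equations determine
\begin{align*}
u_\xi&=b'-\eta'\sin a+\sin b, & u_{\xi\xi}&=(u_\xi)'-\eta'\sin u,\\
u_\eta&=(a'-\sin b)/\eta'+\sin a, & u_{\eta\eta}&=\big((u_\eta)'-\sin u\big)/\eta' .
\end{align*}
Substituting these in $\varpi$ gives a second order Lagrangian $L_1$ for $(\eta,a,b)$. Its Hessian $h_1$ in the second derivatives is semidefinite of rank two, with kernel $N=\langle(1,a_\eta,\sin a)\rangle$.

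By the Cauchy--Kovalevskaya theorem, every analytic curve with $\eta'>0$ lies on a solution of $\cP$, on which $\varpi$ is closed. So $E(L_1)$ annihilates $N$ and takes values in $\im h_1$. By Theorem \ref{thm:splitting}, the Lagrangians $L_1+c(\eta'')^2$ with $c>0$ are regular and definite, and they have the same extremals.

The summand $L_1$ is of type (c), and where $\cos a\cos b\ne0$ it does not split further. To see this, note that the components of $\alpha$ are
\[
\alpha_1=da-\sin b\,d\xi-a_\eta\,d\eta,\qquad \alpha_2=db-\sin a\,d\eta-b_\xi\,d\xi .
\]
By Proposition \ref{prop:rankone}, a splitting would give a nonzero form $\omega=\lambda\alpha_1+\mu\alpha_2$ with $\omega\wedge(d\omega)^2=0$. The form $\alpha_1\wedge\alpha_2\wedge(d\omega)^2$ is $\lambda\mu$ times a nonzero form, so $\lambda\mu=0$. But $\alpha_i\wedge(d\alpha_i)^2\ne0$ for $i=1,2$.
\end{example}

\section{Lagrangians of non-minimal order}\label{sec:koszul}

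In this section we only require that every solution of the system be an extremal of $L$. Let $\cM^j$ be the space of germs, at a point of $\cC$, of such Lagrangians of order at most $j$, modulo total derivatives. For the trivial system $\cM^{k-1}$ is infinite-dimensional, since any function of $y_{k-1}$ is such a Lagrangian.

We recall the result from \cite[Theorems 3.1 and 3.2]{AFPRW} that we need. Let $V$ be a complex vector space of dimension $n\ge3$, and let $K\subset\bigwedge^2V$. The dual of the degree $q$ part $W_q(V,K)$ of the Koszul module is the space of closed 2-forms on $V$ with values in $K^\perp$ and homogeneous polynomial coefficients of degree $q$. Suppose that $K^\perp$ contains no nonzero decomposable element. Then $W_q(V,K)=0$ for $q\ge n-3$, and
\begin{equation}\label{eq:AFPRW}
\dim W_q(V,K)\le\binom{n+q-1}{q}\frac{(n-2)(n-q-3)}{q+2},\qquad 0\le q\le n-4,
\end{equation}
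with equality if $\dim K=2n-3$. The hypothesis forces $\dim K\ge2n-3$.

\begin{theorem}\label{thm:koszul}
For every system of order $k\ge3$, with $n=km$,
\[
\dim\cM^{k-2}\le1+\frac{n-4}{2n}\binom{2n-2}{n-1}.
\]
Equality holds for the scalar equation $y_k=0$.
\end{theorem}

\begin{proof}
We first identify $\cM^{k-2}$ with the space of germs of closed 2-forms $\rho$ on $\cC$ satisfying $X\hook\rho=0$ and $\rho(F^{k-2},F^{k-2})=0$. If $L$ has order at most $k-2$, then $\Theta_L$ vanishes on $F^{k-2}$. So the restriction of $d\Theta_L$ to the equation is such a form. If this form is zero, then $\Theta_L=d\phi$ on $\cC$ for a function $\phi$ on $J^{k-3}$, and $L=D\phi$.

Conversely, such a form $\rho$ has a local primitive $\lambda$ that vanishes on $F^{k-2}$. By \eqref{eq:bracket}, $L=\lambda(X)$ does not depend on $y_{k-1}$. On $\cC$ the form $\eta=\lambda-\Theta_L$ is a combination of $\theta_0,\dots,\theta_{k-3}$, and $\cL_X\eta=E(L)\cdot\theta_0$. As in Proposition \ref{prop:forms}, both sides vanish. This proves the identification.

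Consider finitely many such germs, defined on a common neighbourhood $I\times S$ of $(x_0,s)$ in which $X=\p_x$. They are closed 2-forms on $S$. At $s$ they annihilate the span $K\subset\bigwedge^2T_sS$ of the spaces $\bigwedge^2F^{k-2}_{(x,s)}$, $x\in I$. Let $e(x)\colon\RR^m\to T_sS$ be given by the vectors $\p_{k-1,a}$ at $(x,s)$. By \eqref{eq:bracket}, the images of $e$ and $e'$ span $F^{k-2}$, and those of $e,e',\dots,e^{(k-1)}$ span $T_sS$.

Let $\xi\ne0$ and $\xi'$ be complex covectors with $\xi\wedge\xi'\in K^\perp$. On an interval where $\xi\circ e\ne0$, there is a function $c$ with
\[
\xi'\circ e=c\,\xi\circ e,\qquad \xi'\circ e'=c\,\xi\circ e' .
\]
Hence $c$ is constant, and so $\xi'=c\,\xi$. Thus the result quoted above applies to the complexification of $(T_sS,K)$.

Choose finitely many bivector fields $Z_i$ on $S$, each a section of $\bigwedge^2F^{k-2}$ at a fixed value of $x$, whose values at $s$ span $K$. Our forms solve $d\rho=0$ and $\rho(Z_i)=0$. The symbol of order $q$ of this linear system at $s$ is the dual of $W_q$. It vanishes for $q=n-3$. So near $s$ all derivatives of $\rho$ of that order are linear functions of the lower ones, and $\rho$ is determined by its Taylor polynomial of degree $n-4$. Filtering by the order of vanishing at $s$ gives
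\[
\dim\cM^{k-2}\le\sum_{q=0}^{n-4}\dim W_q .
\]

The right side of \eqref{eq:AFPRW} equals
\[
n\binom{n+q}{q+1}-\binom{n+q+1}{q+2}-(2n-3)\binom{n+q-1}{q}.
\]
Its sum over $0\le q\le n-4$ is $1+3\binom{2n-3}{n-3}-\binom{2n-2}{n-2}$, which is the stated bound.

For the scalar equation $y_k=0$, the space $S$ consists of the polynomials of degree less than $k$, and $K$ does not depend on $s$. It is spanned by the values of $e\wedge e'$, a polynomial of degree $2k-4$ in $x$. So $\dim K=2k-3$, and \eqref{eq:AFPRW} is an equality. In this case every closed polynomial form with values in $K^\perp$ is a solution, so the bound is attained.
\end{proof}

For scalar equations of order $4,5,6,7$ the sharp bounds are $1,8,43,199$. The first of these is the uniqueness of the second order Lagrangian of a fourth order equation \cite{Fels}.

\end{document}
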